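\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{\indent Theorem}
\newtheorem{df}{\indent Definition}
\newtheorem{prop}{\indent Proposition}
\newtheorem{lm}{\indent Lemma}
\newtheorem{cy}{\indent Corollary}
\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\R}{{\bf R}}
\begin{document}

\title{Hyperbolic groups and the elementary theory of tree-free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Let $\Lambda$ be an ordered abelian group. A group is {\em $\Lambda$-free} if it
acts by isometries on a $\Lambda$-tree freely and without inversions, and it is
{\em tree-free} if it is $\Lambda$-free for some $\Lambda$. We refer to \cite{Ch}
for this theory; $\Z^2$ will always be ordered lexicographically. The $\Z$-free
groups are the free groups. Limit groups, that is, finitely generated fully
residually free groups, are tree-free (see \cite{Ch}, \cite{Gu}).

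The {\em elementary theory} of a class of groups is the set of first-order sentences
true in every group of the class. Its {\em $\exists\forall$-theory} consists of those
sentences in this set which have the form $\exists\bar x\,\forall\bar y\,\theta$,
with $\theta$ quantifier-free. Myasnikov and Remeslennikov asked
(\cite{Kou}, Problem 13.41) whether the elementary theory of the class of all
tree-free groups is decidable. We show that it is not.

The earlier results on decidability in this class are positive. In \cite{Mak} it was
proved that the universal theory of free groups is decidable, and in \cite{KM2} the
same was proved for their elementary theory. Finitely presented tree-free groups are
hyperbolic relative to abelian subgroups (\cite{Gu}, \cite{KMS}), so by \cite{Da}
each of them has decidable universal theory. Decidability of the elementary theory
of each torsion-free hyperbolic group is the main result of the preprint \cite{KM3}.

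Our tool is the construction introduced by Kharlampovich and Myasnikov in \cite{KM}.
For torsion-free groups it reads as follows.

\begin{df} {\rm (\cite{KM})}
An HNN-extension of a torsion-free group $H$ with associated subgroups $U$ and $V$ is
{\em separated} if one of $U,V$ is malnormal in $H$, and $U\cap h^{-1}Vh=1$ for every
$h\in H$.
\end{df}

By Corollary 1 of \cite{KM} (see also \cite{BF}), a separated HNN-extension of a
hyperbolic group with cyclic associated subgroups is hyperbolic. In \cite{KM}
separated free constructions serve to adjoin roots, one at a time, without losing
hyperbolicity. We use them to adjoin solutions of equations $[x,y]=W$. The group
then stays both hyperbolic and $\Z^2$-free, and the list of the words $W$ can be
recovered from it by existential formulas.

\begin{thm}
If a class of groups contains all hyperbolic $\Z^2$-free groups, then its
$\exists\forall$-theory is undecidable.
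\end{thm}

\begin{thm}
If a class of groups contains all limit groups, then its elementary theory is
undecidable.
\end{thm}

The theorems have the following consequences.

\begin{cy}
The elementary theory of the class of all tree-free groups is undecidable. It is
recursively enumerable, and the halting problem reduces to its
$\exists\forall$-part.
\end{cy}

\begin{cy}
Each of the following classes has undecidable $\exists\forall$-theory: the
$\Lambda$-free groups, for any fixed non-archimedean $\Lambda$; the finitely
presented tree-free groups; the torsion-free hyperbolic groups.
\end{cy}

\begin{cy}
Every graph with at least two vertices is interpretable without parameters in a
$\Z^2$-free group, and also in a group with the same universal theory as the free
group of rank two. The formulas do not depend on the graph.
\end{cy}

By \cite{KM2}, one cannot replace $\Z^2$ by $\Z$ in Theorem 1. Theorem 2, whose proof
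is shorter, already answers Problem 13.41, but it needs more quantifiers and uses
groups that are not hyperbolic. It should be compared with the fact that the universal
theory of the class of limit groups is that of free groups, and so is decidable.
Corollary 3 shows that $\Z^2$-free groups can be unstable and can interpret
arithmetic, whereas torsion-free hyperbolic groups are stable \cite{Se}.

The closest negative results known to us concern larger or different classes. Osin
\cite{Os} observed that the universal theory of the class of all hyperbolic groups is
undecidable. His argument depends on torsion, and tree-free groups have none.
Jaligot, Muranov and Neman \cite{JMN} used small cancellation to find a word with the
independence property relative to the class of torsion-free hyperbolic groups. This
also codes graphs in hyperbolic groups, but gives no free actions on $\Lambda$-trees.
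Our starting point is the group $\langle x,y,z\mid [x,y]=z^2\rangle$, which is not a
limit group but is $\Z^2$-free (see \cite{GS} and the introduction of \cite{Gu}).
We do not decide whether the {\em universal} theory of tree-free groups is decidable,
and we do not treat the class of $\R$-free groups.

In Section 1 we associate a group $G(\Gamma)$ with a graph $\Gamma$, and in Section 2
we solve two quadratic equations in this group. Theorem 1 and Corollaries 1 and 2
are proved in Section 3. Section 4 is devoted to limit groups.

\section{HNN-extensions of free groups}

We write $[x,y]=x^{-1}y^{-1}xy$. Graphs have no loops or multiple edges and may be
infinite.

Let $\Gamma$ be a graph with a prime $p(a)$ assigned to each vertex $a$, and let $J$
be the set of all its vertices and edges. Take a letter $z_a$ for each vertex. For a
vertex $a$, and for an edge $e=\{a,b\}$ with some fixed order of its ends, put
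$$W_a=z_a^{2p(a)},\qquad W_e=z_az_b .$$

\begin{df}
$G(\Gamma)$ is the group with generators $z_a$ ($a$ a vertex) and $x_j,y_j$
($j\in J$), and with defining relations $[x_j,y_j]=W_j$ ($j\in J$).
\end{df}

Each $W_j$ has even length. Write $W_j=A_jB_j$, where $A_j$ and $B_j$ have the same
length, and replace the generator $x_j$ by $q_j=x_jA_j$. Let $F$ be the free group on
all the letters $z_a$ and $q_j$, and put
$$u_j=q_jA_j^{-1},\qquad v_j=q_jB_j .$$
These are cyclically reduced words of the same length, and
$$G(\Gamma)=\langle F,\ y_j\mid y_j^{-1}u_jy_j=v_j,\ j\in J\rangle .$$
Thus $G(\Gamma)$ is a multiple HNN-extension of $F$. In particular it is torsion-free.

\begin{lm}\label{sep}
\begin{enumerate}
\item[1)] Let $w,w'$ be among the words $u_j,v_j$ ($j\in J$). If $g^{-1}w^kg=(w')^l$
with $g\in F$ and $k\ne0$, then $w=w'$ and $g\in\langle w\rangle$.
\item[2)] Let $H$ be the extension of $F$ by the stable letters $y_j$, $j\in J_0$,
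where $J_0\subseteq J$. Suppose that $f\in F$ is not conjugate in $F$ to a power of
any $u_j$ or $v_j$ with $j\in J_0$. If $h\in H$ and $h^{-1}fh\in F$, then $h\in F$.
\end{enumerate}
\end{lm}

{\em Proof:} Exponent sums in the letters $q_j$ show that $w,w'$ have the same index
$j$ and that $k=l$. Roots in $F$ are unique, so $g^{-1}wg=w'$. The letter $q_j$ occurs
once in $u_j$ and once in $v_j$, and $A_j^{-1}\ne B_j$. Hence these words are not
conjugate and are not proper powers. This gives 1). Assertion 2) follows from
Britton's lemma. $\Box$

\begin{prop}\label{free}
The group $G(\Gamma)$ is $\Z^2$-free. If $\Gamma$ is finite, it is hyperbolic.
\end{prop}

{\em Proof:} Suppose first that $\Gamma$ is finite, and add the letters $y_j$ one at a
time. Let $H$ be the group obtained just before $y_j$ is added. Part 2) of
Lemma \ref{sep} applies in $H$ to the non-trivial powers of $u_j$ and $v_j$.
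Together with part 1), it shows that $\langle u_j\rangle$ is malnormal in $H$ and meets
every conjugate of $\langle v_j\rangle$ trivially. So every step is a separated
HNN-extension with cyclic associated subgroups, and $G(\Gamma)$ is hyperbolic by
Corollary 1 of \cite{KM}.

For arbitrary $\Gamma$ the action comes from the gluing construction of Bass
\cite{Ba}, which we recall. Let $T$ be the vertex set of the Cayley tree of $F$, and
let $S$ be the Bass--Serre tree of $G(\Gamma)$. Replace each vertex $gF$ of $S$ by a
copy $gT$ of $T$.

The edge of $S$ between $F$ and $y_jF$ has stabilizer $\langle u_j\rangle$. The
element $u_j$ has the same translation length $\ell$ on $T$ and on $y_jT$, because
$u_j$ and $v_j$ have the same length. Let $\xi$ be the attracting end of $u_j$ in $T$,
and $\eta$ its repelling end in $y_jT$. Choose integer-valued Busemann functions
$\beta_\xi,\beta_\eta$ that decrease towards these ends, and put
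$$d(s,s')=(1,\ \beta_\xi(s)+\beta_\eta(s'))\qquad(s\in T,\ s'\in y_jT).$$
The element $u_j$ changes $\beta_\xi$ by $-\ell$ and $\beta_\eta$ by $\ell$. So this
formula is $u_j$-invariant and extends equivariantly to all pairs of adjacent copies.
Inside one copy the distance is $(0,n)$, where $n$ is the usual distance.

By Lemma \ref{sep}, different edges of $S$ at a vertex are attached to different ends
of the corresponding copy. A reduced path in $S$ therefore determines a line in each
intermediate copy. To define the distance between points of non-adjacent copies,
choose a point on each of these lines and add the successive distances. The choices
do not matter, since the sum of the Busemann functions of the two ends of a line is
constant on it.

The concatenation of the initial ray, these lines and the final ray is isometric to a
segment of $\Z^2$. Given three points, consider the copy at the median of their
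vertices in $S$. Each of the three points lies in this copy or is reached through one
of its ends, and the ends that occur are distinct. Hence the three segments form a
tripod with centre in this copy. We have obtained a $\Z^2$-tree on which $G(\Gamma)$
acts by isometries.

An element fixing a point of $gT$ lies in $gFg^{-1}$, which acts freely on $gT$. So
the action is free. The square of an inversion fixes a point, and $G(\Gamma)$ is
torsion-free, so there are no inversions. $\Box$

\section{Squares and commutators}

In this section $G=G(\Gamma)$. We shall use three known facts.
\begin{enumerate}
\item[(F1)] Maximal abelian subgroups of a tree-free group are malnormal
(\cite{Ch}, Lemma 5.1.2). In particular, no non-trivial element of $G$ is conjugate
to its inverse.
\item[(F2)] If $f^kg^l=h^m$ in a free group and $k,l,m\ge2$, then $f,g,h$ commute
\cite{LS}.
\item[(F3)] The closed non-orientable surface $\Sigma$ of Euler characteristic $-1$
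contains, up to isotopy, exactly one one-sided simple closed curve with orientable
complement \cite{Sc}.
\end{enumerate}
The group $\pi_1\Sigma$ has the presentations
$\langle f,g,h\mid f^2g^2=h^2\rangle$ and $\langle x,y,z\mid [x,y]=z^2\rangle$. In the
second of them $z$ is represented by the curve in (F3).

\begin{lm}\label{word}
Suppose that $s\in F$ and that $s^2$ is a product of a conjugate of $u_j^k$ and a
conjugate of $v_j^{-k}$ in $F$, where $k\ge1$. Then $j$ is a vertex $a$, and $s$ is
conjugate to $z_a^{-p(a)}$.
\end{lm}

{\em Proof:} If $k\ge2$, then by (F2) some conjugates of $u_j$ and $v_j$ commute, which
contradicts Lemma \ref{sep}. So $k=1$. In the abelianization of $F$ the element
$u_jv_j^{-1}$ equals $W_j^{-1}$. It must be divisible by two, so $j$ is a vertex $a$.
Omitting indices, we have $u=qz^{-p}$ and $v=qz^p$.

Consider the axes of the two factors of $s^2$ in the Cayley tree. If they are
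disjoint, then $s^2$ is conjugate to a cyclically reduced word $u'h(v')^{-1}h^{-1}$.
Here $u',v'$ are cyclic permutations of $u,v$, and $h$ is the non-empty label of the
bridge between the axes. The two halves of a cyclically reduced square are equal
words. Since $u'$ and $v'$ have the same length, we get $h=h^{-1}$, which is
impossible.

So the axes meet, and $s^2$ is conjugate to $u'(v')^{-1}$, where
$$u'=z^{-i}qz^{i-p},\qquad v'=z^{l}qz^{p-l},\qquad 0\le i,l\le p .$$
With $n=i+l$, this element is conjugate to $qz^{n-2p}q^{-1}z^{-n}$. If $0<n<2p$, this
word is cyclically reduced and has exactly one positive occurrence of $q$, so it is
not a square. Otherwise it is conjugate to $z^{-2p}$, and $s$ is conjugate to
$z^{-p}$. $\Box$

\begin{prop}\label{squares}
If $[x,y]=z^2$ in $G$ and $z\neq1$, then $z$ is conjugate to $z_a^{\pm p(a)}$ for some
vertex $a$.
\end{prop}

{\em Proof:} The solution defines a homomorphism $\rho:\pi_1\Sigma\to G$. Its image is
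non-abelian, because $z^2\ne1$.

Let $X$ be obtained from a rose with fundamental group $F$ by attaching, for each
$j\in J$, an annulus along $u_j$ and $v_j$. Then $\pi_1X=G$. Let $S_j$ be the middle
circle of the $j$-th annulus. Consider the maps $\Sigma\to X$ that induce $\rho$ up to
conjugacy and are transverse to the circles $S_j$. Choose one for which the preimage
of these circles has the least number of components. The components are two-sided
simple closed curves, which we call {\em tracks}. They cut $\Sigma$ into {\em pieces}.
The space $X$ cut along the circles deformation retracts to the rose, so loops and
arcs in a piece determine elements of $F$.

{\em No track bounds a disc.} Otherwise take an innermost such disc. As $\pi_1S_j$
embeds in $G$, the map can be redefined on the disc so as to take values in $S_j$,
and then pushed off $S_j$. This removes a track.

{\em Every track $\gamma$ has non-trivial image in $G$.} If $\gamma$ is
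non-separating, then cutting along it and capping with discs gives a projective
plane. So the quotient of $\pi_1\Sigma$ by the normal closure of $\gamma$ is
$\Z/2*\Z$. If $\gamma$ is separating, the same operation gives a projective plane and
a torus or Klein bottle. The quotient is then $\Z/2*K$, where $K$ is $\Z^2$ or the
Klein bottle group. Since $G$ is torsion-free and satisfies (F1), every homomorphic
image of these groups in $G$ is abelian. So $\rho(\gamma)\neq1$.

{\em No piece is an annulus or a M\"obius band.} The boundary curves of a piece are
mapped to non-trivial powers of the words $u_j,v_j$. For an annulus, an arc joining
the two boundary curves conjugates one such power to the other. By Lemma \ref{sep},
both curves are mapped to the same side of the same $S_j$, and the arc is homotopic
into $S_j$ relative to its ends. For a M\"obius band, the core commutes with the
boundary. So it lies in the cyclic group $\langle u_j\rangle$ or $\langle v_j\rangle$
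containing the boundary, again by Lemma \ref{sep}. In both cases we can redefine the
map in the interior of the piece so that it takes values in $S_j$ and still induces
$\rho$. Pushing the piece to the other side of $S_j$ removes its boundary tracks,
contrary to minimality.

Thus all pieces have negative Euler characteristic. Since $\chi(\Sigma)=-1$, there is
exactly one piece $\Sigma'$. It has two boundary components for each track, so there
is at most one track. If there were none, $\rho$ would have non-abelian image in a
conjugate of $F$, contrary to (F2). Hence there is one track $\gamma$, and $\Sigma'$
is a projective plane with two holes. Orient $\gamma$ so that it is mapped to some
$S_j$ with degree $k\geq1$. Its two copies $\gamma_1,\gamma_2$ in the boundary of
$\Sigma'$ are mapped to $u_j^k$ and $v_j^k$.

Cutting $\Sigma'$ along a one-sided simple closed curve $c$ gives a sphere with three
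holes. Sliding one hole of $\Sigma'$ through the cross-cap reverses its orientation
relative to the other. We may therefore choose $c$ so that $\gamma_1$ and
$\gamma_2^{-1}$ are coherently oriented as boundary curves of this sphere. Then the
complement of $c$ in $\Sigma$ is orientable. By (F3), the image $s\in F$ of $c$ is
conjugate in $G$ to $z^{\pm1}$.

The third boundary curve of the sphere runs twice around $c$. So, for a suitable
orientation of $c$, the element $s^2$ is a product of conjugates of $u_j^k$ and
$v_j^{-k}$ in $F$. It remains to apply Lemma \ref{word}. $\Box$

\medskip
Proposition \ref{squares} will identify the vertices of $\Gamma$. The edges can be
seen in a nilpotent quotient, by the familiar rank bound for commutators in an
exterior square.

\begin{prop}\label{edges}
The elements $z_a^{\varepsilon}$, where $a$ is a vertex and $\varepsilon=\pm1$, are
pairwise non-conjugate in $G$. If $a\ne b$ and $\varepsilon,\delta=\pm1$, then the
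equation
\begin{equation}\label{eq}
[x,y]=z_a^{\varepsilon}\,g\,z_b^{\delta}\,g^{-1}
\end{equation}
has a solution $x,y,g\in G$ if and only if $\{a,b\}$ is an edge and
$\varepsilon=\delta$.
\end{prop}

{\em Proof:} Let $V$ be the $\Q$-vector space with basis $X_j,Y_j$ ($j\in J$). In its
exterior square put
$$\omega_j=X_j\wedge Y_j,\qquad \zeta_a=\frac{\omega_a}{2p(a)},\qquad
\kappa_e=\omega_e-\zeta_{a'}-\zeta_{b'}\quad(e=\{a',b'\}).$$
Let $K$ be the span of the $\kappa_e$. The set $N=V\times((V\wedge V)/K)$ is a group
under the multiplication
$$(\alpha,\sigma)(\beta,\sigma')=
(\alpha+\beta,\ \sigma+\sigma'+\tfrac12\,\alpha\wedge\beta).$$
The second factor is central, and the commutator of $(\alpha,\sigma)$ and
$(\beta,\sigma')$ is $(0,\alpha\wedge\beta)$. Hence
$$x_j\mapsto(X_j,0),\qquad y_j\mapsto(Y_j,0),\qquad z_a\mapsto(0,\zeta_a)$$
defines a homomorphism $G\to N$. Every non-zero element of $K$ involves some
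$\omega_e$, so the $\zeta_a$ are linearly independent modulo $K$. This proves the
first assertion.

A solution of (\ref{eq}) gives $\alpha,\beta\in V$ and rational numbers $\lambda_e$,
almost all zero, such that
$$\alpha\wedge\beta=\varepsilon\zeta_a+\delta\zeta_b+\sum_e\lambda_e\kappa_e .$$
Write the right-hand side as $\sum_j c_j\omega_j$, and note that $c_e=\lambda_e$. The
exterior square of the left-hand side is zero. The products $\omega_i\wedge\omega_j$,
taken over unordered pairs of distinct indices, are linearly independent. Therefore
at most one $c_j$ is non-zero.

If all $\lambda_e$ were zero, then both $c_a$ and $c_b$ would be non-zero. So exactly
one $\lambda_e$ is non-zero, say for $e=\{a',b'\}$, and the coefficients of all vertices
vanish. This means that
$\varepsilon\zeta_a+\delta\zeta_b=\lambda_e(\zeta_{a'}+\zeta_{b'})$. Hence $e=\{a,b\}$
and $\varepsilon=\delta$.

Conversely, if $e=\{a,b\}$, then $z_az_b$ and $z_a^{-1}z_b^{-1}$ are conjugate to $W_e$
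and $W_e^{-1}$, so they are commutators. $\Box$

\section{Dominoes}

A {\em domino system} $\tau$ is a non-empty finite set of tiles, also denoted by $\tau$,
with two relations $E_1,E_2\subseteq\tau\times\tau$. Put $e_1=(1,0)$ and $e_2=(0,1)$.
A {\em tiling} is a map $t:\Z^2\to\tau$ such that $(t(n),t(n+e_i))\in E_i$ for all
$n$ and $i$. It is {\em periodic} if it factors through $(\Z/m)^2$ for some $m\geq1$;
we may then take $m$ divisible by $3$.

By Berger's theorem \cite{Be}, the halting problem reduces to the set of systems that
have no tiling. We also need its strengthening by Gurevich and Koryakov \cite{GK}:
{\em there is no recursive set that contains every system without tilings and contains
no system with a periodic tiling.}

Fix $\tau$, and call the elements of $\tau\times(\Z/3)^2$ {\em colours}. A tiling $t$
determines a coloured graph. Its vertex set is $\Z^2$, the vertex $n$ is joined to
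$n\pm e_1$ and $n\pm e_2$, and it has colour $(t(n),\ n\bmod3)$. A periodic tiling
determines in the same way a finite coloured graph on $(\Z/m)^2$. We call graphs of
both kinds {\em $\tau$-grids}.

Suppose that we are given formulas of group theory $R(z,z')$ and $C_c(z)$, one for
each colour $c$. For $r\in(\Z/3)^2$, let $D_r(z)$ be the disjunction of the formulas
$C_{(d,r)}(z)$, $d\in\tau$. Let $\varphi_\tau$ be the conjunction of the following
sentences, taken over all $r\in(\Z/3)^2$ and $i=1,2$. Free variables are universally
quantified.
\begin{enumerate}
\item[(A1)] $\exists z\ D_0(z)$.
\item[(A2)] $D_r(z)\to\exists z'\,(D_{r+e_i}(z')\wedge R(z,z'))$.
\item[(A3)] If $D_r(z)$, $D_{r+e_1}(z_1)$, $D_{r+e_2}(z_2)$, $D_{r+e_1+e_2}(z_3)$,
$R(z,z_1)$, $R(z,z_2)$ and $R(z_1,z_3)$ all hold, then $R(z_2,z_3)$.
\item[(A4)] $\neg\,(C_{(d,r)}(z)\wedge C_{(d',r+e_i)}(z')\wedge R(z,z'))$, for each
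pair $(d,d')\notin E_i$.
\end{enumerate}

\begin{df}
The formulas $C_c,R$ {\em describe} a coloured graph $\Delta$ in a group $H$ if there is
a map $\pi$, from the set of elements satisfying some $C_c$ onto the set of vertices of
$\Delta$, with the following properties:
\begin{enumerate}
\item[1)] $C_c(z)$ holds if and only if $\pi(z)$ has colour $c$;
\item[2)] when $\pi(z)$ and $\pi(z')$ have different colours, $R(z,z')$ holds if and
only if these vertices are adjacent.
\end{enumerate}
\end{df}

\begin{lm}\label{dom}
If $\varphi_\tau$ holds in some group, then $\tau$ has a tiling. If the formulas $C_c,R$
describe in $H$ a non-empty disjoint union of $\tau$-grids, then $\varphi_\tau$ holds
in $H$.
\end{lm}

{\em Proof:} Assume $\varphi_\tau$. Using (A1) and (A2), choose elements $g_{k,0}$
($k\geq0$) with $R(g_{k,0},g_{k+1,0})$. Then choose elements $g_{k,l}$ ($l>0$) with
$R(g_{k,l-1},g_{k,l})$. We may require that $g_{k,l}$ satisfies $D_r$ for
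$r=(k,l)\bmod 3$. By (A3) and induction on $l$, we have $R(g_{k,l},g_{k+1,l})$ for all
$k,l\ge0$. Assign to $(k,l)$ any tile $d$ for which $C_{(d,r)}(g_{k,l})$ holds. By (A4)
this tiles a quadrant, and by compactness the plane can be tiled.

For the second assertion, note that (A1)--(A4) apply $R$ only to elements of different
colours. So it is enough to check them in a union of grids. There a vertex of residue
$r$ has exactly one neighbour of residue $r+e_i$, namely its translate by $e_i$, and
all four axioms follow. $\Box$

\medskip
{\em Proof of Theorem 1}

Assign distinct primes $p_c$ to the colours, and take the existential formulas
$$C_c(z):\quad z\ne1\ \wedge\ \exists x\,\exists y\ \ [x,y]=z^{2p_c},$$
$$R(z,z'):\quad \exists x\,\exists y\,\exists g\ \ [x,y]=z\,g\,z'g^{-1}.$$
Then $\varphi_\tau$ is logically equivalent to a $\forall\exists$-sentence. So its
negation is equivalent to an $\exists\forall$-sentence $\psi_\tau$, which is computable
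from $\tau$.

Let $\Gamma$ be a $\tau$-grid, and put $p(a)=p_c$ when the vertex $a$ has colour $c$.
We claim that in $G(\Gamma)$
\begin{equation}\label{col}
C_c(z)\iff z\mbox{ is conjugate to }z_a^{\pm1}\mbox{ for some $a$ with }p(a)=p_c .
\end{equation}
The implication from right to left follows from the defining relations. Assume
$C_c(z)$. By Proposition \ref{squares}, after conjugating $z$ we have
$z^{p_c}=z_a^{\pm p(a)}$ for some $a$. Then $z$ commutes with $z_a^{p(a)}$. By
Lemma \ref{sep} it lies in $F$, and hence in $\langle z_a\rangle$. Since $p_c$ and
$p(a)$ are primes, they are equal and $z=z_a^{\pm1}$. This proves (\ref{col}).

Put $\pi(z)=(a,\varepsilon)$ when $z$ is conjugate to $z_a^\varepsilon$. The truth of
$R(z,z')$ depends only on the conjugacy classes of $z$ and $z'$. By
Proposition \ref{edges}, the map $\pi$ is well defined, and our formulas describe in
$G(\Gamma)$ the disjoint union of two copies of $\Gamma$, one for each sign. By
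Lemma \ref{dom}, $\psi_\tau$ is false in $G(\Gamma)$.

Now let $\cal K$ be a class as in the theorem. If $\tau$ has no tiling, then $\psi_\tau$
is true in every group. If $\tau$ has a periodic tiling, we can take $\Gamma$ finite.
Then $G(\Gamma)\in\cal K$ by Proposition \ref{free}, so $\psi_\tau$ is not in the theory
of $\cal K$. A decision procedure for the $\exists\forall$-theory of $\cal K$ would
therefore contradict the theorem of Gurevich and Koryakov. $\Box$

\medskip
{\em Proof of Corollary 1}

The group $G(\Gamma)$ is tree-free for infinite grids too. So $\psi_\tau$ holds in all
tree-free groups if and only if $\tau$ has no tiling, and Berger's theorem gives the
reduction.

A group is tree-free if and only if it has a free Lyndon length function with values
in an ordered abelian group (see \cite{Ch}, \cite{KMS}). Groups equipped with such a
function are the models of finitely many axioms in a two-sorted first-order language.
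The theory of tree-free groups consists of those consequences of these axioms that
belong to the language of groups. By the completeness theorem it is recursively
enumerable. $\Box$

\medskip
{\em Proof of Corollary 2}

A non-archimedean ordered abelian group $\Lambda$ contains $\Z^2$ as an ordered
subgroup. By extension of scalars \cite{Ch}, every $\Z^2$-free group is then
$\Lambda$-free. Hyperbolic $\Z^2$-free groups are also finitely presented and
torsion-free. So Theorem 1 applies to each of the three classes. $\Box$

\section{Applications to limit groups}

The groups $G(\Gamma)$ are not limit groups, since by (F2) a non-trivial square in a
free group is never a commutator. In this section we mark the vertices and edges of a
graph by the ranks of centralizers instead.

Let $\Gamma$ be a graph with an integer $n(a)\ge3$ assigned to each vertex, and put
$n(e)=2$ for each edge. In the free group $F_0$ on the letters $z_a$ consider the words
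$w_a=z_a$, and $w_e=z_az_b$ for $e=\{a,b\}$. They generate pairwise non-conjugate
maximal cyclic subgroups. Let $L(\Gamma)$ be obtained by amalgamating $F_0$, along each
$\langle w_j\rangle$, with the group
$$M_j=\langle w_j\rangle\times\Z^{n(j)-1}.$$
This is an iterated extension of centralizers. Such extensions of a free group are
fully residually free when the number of steps is finite (\cite{Bau}, \cite{MR}). So
$L(\Gamma)$ is a limit group if $\Gamma$ is finite. In general it is a directed union of
limit groups. If $\Gamma$ has at least two vertices, it also contains a non-abelian
free group, and hence has the same universal theory as the free group of rank two.

The centralizer of a non-trivial element of $M_j$ is $M_j$, and the centralizer of an
element not conjugate into any $M_j$ is cyclic \cite{MR}. For $n\ge2$, let $P_n(z)$ be a
formula saying that $z\ne1$, that the centralizer of $z$ is abelian, and that the
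squares have index $2^n$ in it. Then $P_n(z)$ holds in $L(\Gamma)$ exactly when $z$ is
conjugate to a non-trivial element of some $M_j$ with $n(j)=n$. Let $R'(z,z')$ be the
formula
$$\exists s\,\exists s'\,\exists g\ \ \bigl(s\ne1\wedge s'\ne1\wedge[s,z]=1\wedge
[s',z']=1\wedge P_2(s\,g\,s'g^{-1})\bigr).$$

\begin{lm}\label{lim}
Let $z,z'$ be conjugate to non-trivial elements of $M_a,M_b$, where $a$ and $b$ are
distinct vertices. Then $z$ commutes with no conjugate of $z'$. Moreover, $R'(z,z')$
holds if and only if $\{a,b\}$ is an edge.
\end{lm}

{\em Proof:} The abelianization of $L(\Gamma)$ is the direct sum of the free abelian
group on the letters $z_a$ and the groups $\Z^{n(j)-1}$. Each $M_j$ embeds in it, and
the images of $M_a$ and $M_b$ meet trivially. This gives the first assertion.

Suppose that $R'(z,z')$ holds. Then in the abelianization a sum of non-zero elements
of $M_a$ and $M_b$ lies in $M_e$ for some edge $e=\{a',b'\}$. The components in the
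three groups $\Z^{n(j)-1}$ must vanish. We are left with
$kz_a+lz_b=m(z_{a'}+z_{b'})$, where $k,l\neq0$. Hence $e=\{a,b\}$.

Conversely, if $e=\{a,b\}$ is an edge, choose $s,s'$ conjugate to $z_a,z_b$, and choose
$g$ so that $s\,g\,s'g^{-1}$ is conjugate to $w_e$. $\Box$

\medskip
{\em Proof of Theorem 2}

Given $\tau$, assign distinct integers $n_c\geq3$ to the colours. Form $\varphi_\tau$
from the formulas $P_{n_c}$ and $R'$ in place of $C_c$ and $R$. If $\tau$ has no tiling,
then $\neg\varphi_\tau$ holds in every group by Lemma \ref{dom}.

If $\tau$ has a periodic tiling, take a finite $\tau$-grid $\Gamma$, and put $n(a)=n_c$
when $a$ has colour $c$. Let $\pi$ send the conjugates of the non-trivial elements of
$M_a$ to $a$. By Lemma \ref{lim}, our formulas describe $\Gamma$ in the limit group
$L(\Gamma)$. So $\neg\varphi_\tau$ is false there, and we conclude as in Theorem 1.
$\Box$

\medskip
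{\em Proof of Corollary 3}

Let $\Gamma$ be any graph with at least two vertices. In $G(\Gamma)$ take $p(a)=2$ for
all $a$. The proof of (\ref{col}) applies to $\Gamma$, and shows that the non-trivial
elements whose fourth power is a commutator are the conjugates of the $z_a^{\pm1}$.
Call two such elements $z,z'$ equivalent if $z$ is conjugate to $(z')^{\pm1}$. By
Proposition \ref{edges}, the equivalence classes correspond bijectively to the vertices.
Two distinct classes, represented by $z$ and $z'$, correspond to adjacent vertices
exactly when $R(z,z')\vee R(z,(z')^{-1})$ holds.

In $L(\Gamma)$ take $n(a)=3$ for all $a$. Call two elements satisfying $P_3$ equivalent
if one commutes with a conjugate of the other. By Lemma \ref{lim}, the classes again
correspond to the vertices, and $R'$ defines adjacency between distinct classes.
$\Box$

\end{document}
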